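\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Lattice Hardy and Rellich inequalities]{Hardy and Rellich inequalities on lattices via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gupta's theorem that the sharp constant in the discrete Hardy--Rellich inequality of order $m$ on $\Z^d$ grows like $d^m$ as $d\to\infty$. The proof stays on the lattice and treats odd and even $m$ together. It consists of one Taylor expansion and the maximum principle, applied to an eigenvector of a finite matrix. The same estimate gives the leading term $(2d)^m$, found recently by Gupta and by Huang and Ye, and shows that the inequality holds whenever $d>2m$.
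\end{abstract}

\maketitle

\noindent\textit{Keywords}: Discrete Hardy inequality, discrete Rellich inequality, maximum principle, sharp constant.

\smallskip
\noindent 2020 \textit{Mathematics Subject Classification}: 26D10, 35A23, 39A12.

\section{Introduction and Main Results}

This paper concerns the dependence on the dimension $d$ of the largest constants $C_H(d)$ and $C_R(d)$ for which the discrete Hardy inequality
\begin{equation}\label{hardy}
\sum_{n\in\Z^d}|Du(n)|^2\ge C_H(d)\sum_{n\neq0}\frac{|u(n)|^2}{|n|^2}
\end{equation}
and the discrete Rellich inequality
\begin{equation}\label{rellich}
\sum_{n\in\Z^d}|\Delta u(n)|^2\ge C_R(d)\sum_{n\ne0}\frac{|u(n)|^2}{|n|^4}
\end{equation}
hold for all $u\in C_c(\Z^d)$ with $u(0)=0$. Here $C_c(\Z^d)$ is the space of complex functions of finite support, $|n|$ is the Euclidean norm, and, with $e_1,\dots,e_d$ the standard basis,
\begin{gather*}
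Du:=(D_1u,\dots,D_du),\qquad D_ju(n):=u(n)-u(n-e_j),\\
\Delta u(n):=\sum_{j=1}^d\big(2u(n)-u(n-e_j)-u(n+e_j)\big).
\end{gather*}

Inequality \eqref{hardy} was studied by Rozenblum and Solomyak \cite{RS} and by Kapitanski and Laptev \cite{KL}. Keller, Pinchover and Pogorzelski obtained Hardy and Rellich inequalities on general graphs from positive superharmonic functions \cite{KPP1,KPP2}. Gupta \cite{G1} discovered that the sharp lattice constant of order $m$ grows like $d^m$, whereas its counterpart on $\R^d$ grows like $d^{2m}$ \cite{DH,Y}. The leading term $(2d)^m$ was then identified independently by Gupta \cite{G2} and by Huang and Ye \cite{HY}, and Lizama \cite{Li} computed two further terms.

The proofs in \cite{G1,G2,HY} all pass to the torus by the Fourier transform. There they establish weighted inequalities of first and second order, whose error terms have to be absorbed before the inequalities can be iterated. This is done by expansion of squares and the Poincar\'e inequality in \cite{G1}, by a ground state representation, a weighted Bochner identity and a recursive scheme in \cite{G2}, and by weighted identities, concentration estimates and a logarithmic Sobolev inequality in \cite{HY}.

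We give a direct proof, which needs none of these tools, of the following two theorems. In each of them the two-sided bound is the main result of \cite{G1}, the limit is due to \cite{G2,HY}, and positivity in the stated range of $d$ can be found in \cite{G2}.

\begin{theorem}\label{thm:odd}
Fix an integer $k\ge0$, and let $C_1(k,d)$ be the largest constant such that
\begin{equation}\label{odd}
\sum_{n\in\Z^d}|D(\Delta^ku)(n)|^2\ge C_1(k,d)\sum_{n\ne0}\frac{|u(n)|^2}{|n|^{4k+2}}
\end{equation}
for all $u\in C_c(\Z^d)$ with $u(0)=0$. There are $c_1,c_2,N>0$, depending only on $k$, such that
\[
c_1d^{2k+1}\le C_1(k,d)\le c_2d^{2k+1}\qquad\text{for } d\ge N.
\]
Moreover, $C_1(k,d)/(2d)^{2k+1}\to1$ as $d\to\infty$, and $C_1(k,d)>0$ for all $d>4k+2$.
\end{theorem}

\begin{theorem}\label{thm:even}
Fix an integer $k\ge1$, and let $C_2(k,d)$ be the largest constant such that
\begin{equation}\label{even}
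\sum_{n\in\Z^d}|\Delta^ku(n)|^2\ge C_2(k,d)\sum_{n\ne0}\frac{|u(n)|^2}{|n|^{4k}}
\end{equation}
for all $u\in C_c(\Z^d)$ with $u(0)=0$. There are $c_1,c_2,N>0$, depending only on $k$, such that
\[
c_1d^{2k}\le C_2(k,d)\le c_2d^{2k}\qquad\text{for } d\ge N.
\]
Moreover, $C_2(k,d)/(2d)^{2k}\to1$ as $d\to\infty$, and $C_2(k,d)>0$ for all $d>4k$.
\end{theorem}

Since $C_H(d)=C_1(0,d)$ and $C_R(d)=C_2(1,d)$, the lowest orders read as follows.

\begin{corollary}
As $d\to\infty$, we have $C_H(d)/d\to2$ and $C_R(d)/d^2\to4$.
\end{corollary}

\begin{remark}
For $m\ge2$ the matrix of $\Delta^m$ has off-diagonal entries of both signs, so the usual supersolution argument does not apply to it. We apply the maximum principle to each of its $m$ factors instead, with a different power of $|n|^2+a^2$ as barrier each time. This gives a weighted $\ell^\infty$ estimate, and testing it on an eigenvector gives the required $\ell^2$ estimate.
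\end{remark}

\begin{remark}
The ingredients are classical. Bounding a lowest eigenvalue from below by means of a positive test function goes back to Barta \cite{B}, and it underlies the supersolution method of \cite{KPP1,KPP2}. Taylor expansion of functions of $|n|^2$ is the standard way to construct Lyapunov functions for random walks, going back to Lamperti \cite{La}. Davies and Hinz \cite{DH} reached higher orders on $\R^d$ by iterating weighted inequalities with shifted exponents. Our contribution is to combine these ideas into a proof of Theorems \ref{thm:odd} and \ref{thm:even}. We do not recover the finer expansion of \cite{Li}.
\end{remark}

Section \ref{sec:pointwise} contains the only computation, a pointwise lower bound for the Laplacian of the barriers. In Section \ref{sec:shifted} we turn it into a Hardy-type inequality of every order. The two theorems are deduced in Section \ref{sec:main}.

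\section{A pointwise inequality}\label{sec:pointwise}

Throughout, $a>1$ is a parameter, and for $n\in\Z^d$ and $s>0$ we put
\begin{equation}\label{def}
\rho(n):=|n|^2+a^2,\qquad
\lambda(s):=\frac{2d\,a^2s}{a^2+s+1}-\frac{4s(s+1)}{(1-1/a)^{s+2}}.
\end{equation}
The first term of $\lambda(s)$ is proportional to $d$, and the second does not depend on $d$.

\begin{lemma}\label{lem:barrier}
For every $s>0$ we have $\Delta(\rho^{-s})\ge\lambda(s)\,\rho^{-s-1}$ on $\Z^d$.
\end{lemma}

\begin{proof}
Fix $n$, and write $r:=\rho(n)$ and $f(t):=t^{-s}$. Then $\rho(n\pm e_j)=r+1\pm2n_j$. Both of these numbers exceed $(1-1/a)r$, because $2a|n_j|\le n_j^2+a^2\le r$. Since $f''$ is decreasing, Taylor's formula at $r+1$ gives
\[
f(r+1+2n_j)+f(r+1-2n_j)\le2f(r+1)+4n_j^2\,f''\big((1-1/a)r\big).
\]
Summing over $j$ and using $\sum_jn_j^2\le r$, we find
\[
\Delta(\rho^{-s})(n)\ge2d\big(f(r)-f(r+1)\big)-\frac{4s(s+1)}{(1-1/a)^{s+2}}\,r^{-s-1}.
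\]
By Bernoulli's inequality, $f(r)/f(r+1)=\big(1-\frac1{r+1}\big)^{-s}\ge1+\frac s{r+1}$. Together with $r\ge a^2$, this yields
\[
f(r)-f(r+1)\ge\frac{rs}{r+s+1}\,r^{-s-1}\ge\frac{a^2s}{a^2+s+1}\,r^{-s-1},
\]
and the lemma follows.
\end{proof}

\section{Hardy-type inequalities with a shifted weight}\label{sec:shifted}

Let $\langle\cdot,\cdot\rangle$ be the inner product of $\ell^2(\Z^d)$ and $\|\cdot\|_\infty$ the supremum norm. For a finite set $B\subset\Z^d$, let $\R^B$ denote the real functions on $\Z^d$ that vanish outside $B$. Define $\Delta_B:\R^B\to\R^B$ by letting $\Delta_Bv$ equal $\Delta v$ on $B$ and $0$ elsewhere. Since $\Delta=\sum_jD_j^*D_j$, the matrix $\Delta_B$ is symmetric and positive semidefinite.

\begin{lemma}[Maximum principle]\label{lem:max}
For every $s>0$ and $v\in\R^B$,
\[
\lambda(s)\,\|\rho^sv\|_\infty\le\|\rho^{s+1}\Delta_Bv\|_\infty .
\]
\end{lemma}

\begin{proof}
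Let $v\ne0$, and let $p\in B$ be a point where $\rho^s|v|$ attains its maximum $M$. Replacing $v$ by $-v$ if necessary, we may assume that $v(p)>0$. Then $v\le M\rho^{-s}$ on all of $\Z^d$, with equality at $p$. By the definition of $\Delta$ and Lemma \ref{lem:barrier},
\[
\Delta_Bv(p)=\Delta v(p)\ge M\,\Delta(\rho^{-s})(p)\ge M\lambda(s)\,\rho(p)^{-s-1}.\qedhere
\]
\end{proof}

\begin{theorem}[Shifted Hardy--Rellich inequality]\label{thm:shifted}
Let $m\ge1$ be an integer, and let $a>1$ and $s>0$ be such that $\lambda(s),\dots,\lambda(s+m-1)$ are positive. Then, for all $u\in C_c(\Z^d)$,
\begin{equation}\label{shifted}
\langle u,\Delta^mu\rangle\ge\Big(\prod_{i=0}^{m-1}\lambda(s+i)\Big)\sum_{n\in\Z^d}\frac{|u(n)|^2}{(|n|^2+a^2)^m}.
\end{equation}
\end{theorem}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $u$ is real and nonzero. Choose a finite set $B$ containing every point within $m$ lattice steps of the support of $u$, so that $\Delta_B^mu=\Delta^mu$. It suffices to bound from below the number
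\[
\mu:=\min_{v\in\R^B\setminus\{0\}}\frac{\langle v,\Delta_B^mv\rangle}{\langle v,\rho^{-m}v\rangle}\ge0.
\]
The minimum is attained because $\R^B$ is finite-dimensional, and a minimizer $v$ satisfies $\Delta_B^mv=\mu\rho^{-m}v$. Apply Lemma \ref{lem:max} to $\Delta_B^iv$ with exponent $s+i$, for $i=0,\dots,m-1$ in turn. This gives
\[
\Big(\prod_{i=0}^{m-1}\lambda(s+i)\Big)\|\rho^sv\|_\infty\le\|\rho^{s+m}\Delta_B^mv\|_\infty=\mu\,\|\rho^sv\|_\infty .
\]
Hence $\mu\ge\prod_{i=0}^{m-1}\lambda(s+i)$, which proves \eqref{shifted}.
\end{proof}

\section{Proof of the Main Results}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:odd} and \ref{thm:even}]
Put $m=2k+1$ in the first theorem and $m=2k$ in the second. Since $\Delta=\sum_jD_j^*D_j$, the left-hand sides of \eqref{odd} and \eqref{even} both equal $\langle u,\Delta^mu\rangle$. In either case, then, the sharp constant is the largest $C=C(m,d)$ such that
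\[
\langle u,\Delta^mu\rangle\ge C\sum_{n\ne0}\frac{|u(n)|^2}{|n|^{2m}}\qquad\text{for all }u\in C_c(\Z^d)\text{ with }u(0)=0.
\]

\emph{Lower bound.} For $n\ne0$ we have $|n|^2+a^2\le(1+a^2)|n|^2$. So Theorem \ref{thm:shifted} gives
\begin{equation}\label{lower}
C(m,d)\ge\prod_{i=0}^{m-1}\frac{\lambda(s+i)}{1+a^2}
\end{equation}
whenever all the factors are positive. Take $a=2$ and $s=1$. For $1\le t\le m$,
\[
\lambda(t)=\frac{8dt}{t+5}-2^{t+4}t(t+1)\ge\frac{4d}3-2^{m+4}m(m+1).
\]
The right-hand side is at least $d$ once $d\ge N:=3\cdot2^{m+4}m(m+1)$. Therefore $C(m,d)\ge(d/5)^m$ for $d\ge N$.

\emph{Upper bound.} Let $u$ be the indicator function of $\{e_1\}$, and write $\Delta=2d-A$, where $A$ is the adjacency matrix of $\Z^d$. For $j\ge1$, the number $\langle u,A^ju\rangle$ counts closed walks of length $j$ from $e_1$. It is at most $(2d)^{j-1}$, because the last step of such a walk is determined by the others. By the binomial theorem,
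\begin{equation}\label{upper}
C(m,d)\le\langle u,\Delta^mu\rangle\le(2d)^m+(2^m-1)(2d)^{m-1}\le(4d)^m.
\end{equation}
This proves the two-sided bounds, with $c_1=5^{-m}$ and $c_2=4^m$. The two remaining assertions follow from other choices of $a$ and $s$ in \eqref{lower}.

\emph{The limit.} For fixed $a$ and $s$, the factors in \eqref{lower} are positive when $d$ is large, and \eqref{def} gives
\[
\liminf_{d\to\infty}\frac{C(m,d)}{(2d)^m}\ge\prod_{i=0}^{m-1}\Big(\frac{a^2}{1+a^2}\cdot\frac{s+i}{a^2+s+i+1}\Big).
\]
The right-hand side tends to $1$ if we let first $s\to\infty$ and then $a\to\infty$. In view of \eqref{upper}, $C(m,d)/(2d)^m\to1$.

\emph{Positivity.} Fix $d>2m$ and take $s=(d-2m)/4$. As $a\to\infty$, we have $\lambda(t)\to2t(d-2t-2)$, which is positive for $0<t<d/2-1$. This range contains $s,\dots,s+m-1$. So all the factors in \eqref{lower} are positive for large $a$, and $C(m,d)>0$.
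\end{proof}

\begin{remark}
With $s=(d-2m)/4$ as in the last step, the constant in \eqref{shifted} tends, as $a\to\infty$, to
\[
\prod_{i=0}^{m-1}\Big(\frac{d-2m+4i}{2}\Big)^2 .
\]
This is the sharp constant of order $m$ on $\R^d$ \cite{DH,Y}. Thus the single inequality \eqref{shifted} accounts both for the Euclidean growth $d^{2m}$, when the shift $a$ is large for the given dimension, and for the lattice growth $d^m$, when $a$ and $s$ are fixed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} J. Barta, \emph{Sur la vibration fondamentale d'une membrane}, C. R. Acad. Sci. Paris \textbf{204} (1937), 472--473.

\bibitem{DH} E. B. Davies and A. M. Hinz, \emph{Explicit constants for Rellich inequalities in $L_p(\Omega)$}, Math. Z. \textbf{227} (1998), 511--523.

\bibitem{G1} S. Gupta, \emph{Hardy and Rellich inequality on lattices}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No. 81.

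\bibitem{G2} S. Gupta, \emph{Sharp asymptotics for higher-order Hardy constants on lattices}, preprint (2026), arXiv:2607.15181.

\bibitem{HY} X. Huang and D. Ye, \emph{Asymptotically sharp Hardy--Rellich inequalities on lattices}, preprint (2026), arXiv:2607.23057.

\bibitem{KL} L. Kapitanski and A. Laptev, \emph{On continuous and discrete Hardy inequalities}, J. Spectr. Theory \textbf{6} (2016), 837--858.

\bibitem{KPP1} M. Keller, Y. Pinchover and F. Pogorzelski, \emph{Optimal Hardy inequalities for Schr\"odinger operators on graphs}, Comm. Math. Phys. \textbf{358} (2018), 767--790.

\bibitem{KPP2} M. Keller, Y. Pinchover and F. Pogorzelski, \emph{From Hardy to Rellich inequalities on graphs}, Proc. Lond. Math. Soc. \textbf{122} (2021), 458--477.

\bibitem{La} J. Lamperti, \emph{Criteria for the recurrence or transience of stochastic process. I}, J. Math. Anal. Appl. \textbf{1} (1960), 314--330.

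\bibitem{Li} C. Lizama, \emph{Three-term asymptotics for discrete Hardy--Rellich constants in high dimension}, preprint (2026), arXiv:2608.30888.

\bibitem{RS} G. Rozenblum and M. Solomyak, \emph{On the spectral estimates for the Schr\"odinger operator on $\Z^d$, $d\ge3$}, J. Math. Sci. (N.Y.) \textbf{159} (2009), 241--263.

\bibitem{Y} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
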